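\documentclass{amsart}
\usepackage{amssymb,amscd}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{CMN}{Theorem CMN}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\rH}{\widetilde H}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\T}{\mathcal T}

\title{Splitting the fiber of Gray's Hopf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the fiber of the pinch map $P^{2n+1}(p^r)\to S^{2n+1}$. We give a
short proof of Gray's theorem on the fiber $\Delta_s$ of the Hopf invariant
$F_n\to F_{np^s}$. The Hopf invariant is defined by a formula on a bar
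construction, and $\Delta_s$ is shown to split before looping, as the wedge of a
skeleton of $F_n$ and Moore spaces. The proof does not use the decomposition of
Cohen, Moore and Neisendorfer.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $P^m=S^{m-1}\cup_{p^r}e^m$. The work of Cohen, Moore
and Neisendorfer \cite{CMN1} on $P^{2n+1}$ rests on the fibration sequence
\[
\Omega P^{2n+1}\lra \Omega S^{2n+1}\stackrel{\partial}{\lra}F_n\lra
P^{2n+1}\lra S^{2n+1}.
\]
Like the James construction $JS^{2n}\simeq\Omega S^{2n+1}$, the space $F_n$ has
one cell in each dimension divisible by $2n$. Write $J_jS^{2n}$ and $F_{(j)}$ for
the $2nj$--skeleta. The James--Hopf invariants give $p$--local fibrations
\[
J_{p^s-1}S^{2n}\lra JS^{2n}\xrightarrow{\ H_{p^s}\ }JS^{2np^s}.
\]
Gray \cite{G} discovered an analogous Hopf invariant $h\colon F_n\to F_{np}$. His
main theorem \cite[Theorem 1.1]{G} says that the fiber of $h^s$ and the skeleton
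$F_{(p^s-1)}$ differ, after looping, only by the loops on a wedge of Moore
spaces. He proves it by decomposing both loop spaces, running the Lie algebra
argument of \cite{CMN1} with compatible choices, and then matching the factors.
We avoid these decompositions by splitting the fiber itself.

\begin{theorem}\label{thm:hopf}
For $n\ge1$ and $k\ge2$ there is a map $h_k\colon F_n\to F_{nk}$ with
$h_k\partial=\partial H_k$, where $H_k$ is the James--Hopf invariant. If $k$ is a
power of $p$, then $h_k$ is onto in $p$--local homology.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $s\ge1$, and let $\Delta_s$ be the fiber of the iterate
$(h_p)^s\colon F_n\to F_{np^s}$, or of $h_{p^s}$. Then
\[
\Delta_s\simeq F_{(p^s-1)}\vee M_s\qquad\text{and}\qquad
\Omega\Delta_s\simeq\Omega F_{(p^s-1)}\times\Omega X_s,
\]
where $M_s$ and $X_s$ are wedges of mod $p^r$ Moore spaces.
\end{theorem}

These are proved in Sections \ref{sec:h} and \ref{sec:split}. The second
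equivalence is Gray's theorem. His Hopf invariant involves a choice of lifting;
ours is an explicit map with the property he prescribes in
\cite[Corollary 5.2]{G}, and the theorems refer to this map. The proof of Theorem
\ref{thm:main} has two steps. We show that the homology of $\Delta_s$ is spanned
by the images of maps from spheres and Moore spaces, and we read off its
Bockstein homology from a Wang sequence. The first step uses a relative form of a
theorem of Grbi\'c and Wu \cite[Theorem 1.1]{GW}, that $H_k$ kills Whitehead
products of length not divisible by $k$. We prove this form directly. Its
ancestors include the homology calculation of Cohen and Taylor \cite{CT} and the
combinatorial methods of Cohen and Wu \cite{W}.

Gray applied $h$ to the boundary map. Removing the loops on a wedge of Moore
spaces from $\Omega F_n$ leaves a space
$\ol F_n\simeq S^{2n-1}\times\prod_{k\ge1}S^{2np^k-1}\{p^{r+1}\}$, where
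$S^m\{d\}$ is the fiber of the degree $d$ map. Then $\Omega\partial$ gives a map
$\ol\partial_n\colon\Omega^2S^{2n+1}\to\ol F_n$, with components
$\ol\partial_n(k)$ for $k\ge0$.

\begin{theorem}\label{thm:comp}
The product decompositions of the spaces $\ol F_n$ can be chosen so that
\[
\ol\partial_n(k)\simeq\ol\partial_{np^{k-1}}(1)\circ\Omega H_{p^{k-1}}
\qquad\text{for all $n\ge1$ and $k>1$.}
\]
\end{theorem}

This is \cite[Theorem 1.2]{G} without the undetermined self-equivalence of
$\Omega^2S^{2n+1}$ that occurs there. It is proved in Section \ref{sec:comp}, the
only place where the results of \cite{CMN1} are used. Gray's factorization
through $BW_n$ \cite[Theorem 1.3]{G} does not involve $h$ and is not treated
here.

Spaces are localized at $p$ once the point-set constructions have been made.
Homology has $\Z/p$ coefficients unless others are shown, and ``Moore space''
means mod $p^r$ Moore space. We write $\beta$ for the $r$th Bockstein, used only
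on spaces where the lower ones vanish, and $X^{(k)}$ for the $k$--fold smash
power.

\section{A bar construction for $F_n$}\label{sec:F}

Put $U=S^{2n-1}$, $B=P^{2n}$ and $A=B/U=S^{2n}$. Let $f$ denote both the quotient
map $B\to A$ and the induced homomorphism $JB\to JA$. Consider the topological
category with objects $JA$ and arrows $JB\times JA$, where $(b,a)$ goes from $a$
to $f(b)a$. Its classifying space $F$ is the bar construction for the action of
$JB$ on $JA$, so it is the homotopy fiber of the map of classifying spaces
$|JB|\to|JA|$ \cite[Section 7]{M}. By \cite{J} this map is
$\Sigma f\colon\Sigma B\to\Sigma A$. Thus $F\simeq F_n$, and the inclusion of the
objects is $\partial\colon JA\to F$.

For $w\in JB$ and $c\in JU$, the arrow $(c,f(w))$ is a loop at $f(w)$, and the
arrow $(w,1)$ is a path from $1$ to $f(w)$. The loops define a map
$|JU|\times JB\to F$, and the paths give a null homotopy of its restriction to
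$*\times JB$. We obtain a map
\[
\phi\colon W=(|JU|\times JB)\cup C(JB)\lra F,\qquad
W\simeq\Sigma U\wedge(JB)_+.
\]
The James splitting is an equivalence
\[
W\simeq\bigvee_{i\ge1}W_i,\qquad W_i=\Sigma U\wedge B^{(i-1)},
\]
adjoint to $(u,z_1\cdots z_m)\mapsto\prod u\wedge z_{l_1}\wedge\dots\wedge
z_{l_j}$, the product being over all subsets $\{l_1<\dots<l_j\}$ of
$[m]=\{1,\dots,m\}$. Let $x_i\colon W_i\to F$ be the restriction of $\phi$. These
maps take the place of the iterated Samelson products of \cite{CMN1}.

Let $D_m=\Sigma U\wedge(B^m)_+$. It is a double suspension, so homotopy classes
of maps out of it form an abelian group. For $I\subset[m]$, let
$\mu_I\colon D_m\to W$ be induced by $z\mapsto\prod_{i\in I}z_i$, and let
$\pi_I\colon D_m\to W_{|I|+1}$ be the projection onto the coordinates in $I$. By
the definition of the splitting,
\begin{equation}\label{eq:expand}
\phi\mu_I=\sum_{L\subset I}x_{|L|+1}\pi_L .
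\end{equation}

For any fibration $E\to Y\to\Sigma B$ one has $Y/E\simeq\Sigma B\wedge E_+$. The
homology sequence of $(Y,E)$ is the Wang sequence, whose boundary
$\rH_*(B)\otimes H_*(E)\to H_*(E)$ is given by the action of $B$ on $E$.

\begin{proposition}\label{prop:F}
$H_*(F;\Zp)$ is free, with one generator in each dimension $2ni$. For $i\ge1$ the
image of $\partial_*$ in $H_{2ni}(F;\Zp)$ has index $p^r$, and $x_i$ induces a
surjection onto $H_{2ni}(F)$.
\end{proposition}

\begin{proof}
Use the Wang sequence of $JA\to F\to\Sigma B$, with $H_*(JA)=\Z/p[v]$. The top
class of $B$ acts as multiplication by $v$, and the bottom class $u$ acts as
zero. So $\rH_*(F)$ has a basis $e_i$, $i\ge1$, where $e_i$ has dimension $2ni$
and maps to $u\otimes v^{i-1}$. These dimensions are even, so $H_*(F;\Zp)$ is
free. The cokernel of $\partial_*$ is $H_{2ni}(F/JA;\Zp)=\Z/p^r$.

The top class of $\Sigma U\times B^m$ goes to $u\otimes v^m$ in $F/JA$, so
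$\phi\mu_{[m]}$ hits $e_{m+1}$. For dimensional reasons only the term $L=[m]$ of
\eqref{eq:expand} can contribute to this.
\end{proof}

\section{The Hopf invariant $h_k\colon F_n\to F_{nk}$}\label{sec:h}

Primes will denote the objects of Section \ref{sec:F} with $nk$ in place of $n$.
Thus $U'$, $B'$, $A'$ and $f'$ are obtained from $U$, $B$, $A$ and $f$ by
smashing with $A^{(k-1)}$. The James--Hopf invariant $H_k\colon JA\to JA'$ is
\[
H_k(a_1\cdots a_N)=\prod_{i_1<\dots<i_k}a_{i_1}\wedge\dots\wedge a_{i_k},
\]
with the factors in lexicographic order from the left. Given
$b=b_1\cdots b_m\in JB$ and $a=a_{m+1}\cdots a_N\in JA$, put $a_i=f(b_i)$ for
$i\le m$ and define, with the same order,
\[
\lambda(b,a)=\prod_{\substack{i_1<\dots<i_k\\ i_1\le m}}
b_{i_1}\wedge a_{i_2}\wedge\dots\wedge a_{i_k}\ \in JB'.
\]
Base point letters contribute nothing, so $\lambda$ is a well defined continuous
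map. Since the order sorts the factors by their first index,
\[
H_k(f(b)a)=f'(\lambda(b,a))\,H_k(a),\qquad
\lambda(cb,a)=\lambda(c,f(b)a)\,\lambda(b,a).
\]
These identities say that $a\mapsto H_k(a)$,
$(b,a)\mapsto(\lambda(b,a),H_k(a))$ is a functor. We define $h_k\colon F\to F'$
to be the induced map. By construction $h_k\partial=\partial H_k$.

\begin{note}
For $u\in U$ we have $\lambda(u,a)=u\wedge H_{k-1}(a)$. Hence the composite
$\Sigma U\times JA\to F\to F'\to\Sigma B'$ is $1\times H_{k-1}$ followed by the
evaluation $\Sigma U\times J(A^{(k-1)})\to\Sigma U'\subset\Sigma B'$. This is the
property in \cite[Corollary 5.2]{G}.
\end{note}

\begin{proposition}\label{prop:vanish}
If $k\nmid i$, then $h_kx_i$ is null homotopic. If $k\mid i$, it factors up to
homotopy through $x'_{i/k}$.
\end{proposition}

\begin{proof}
The functor takes the path $(w,1)$ to the path $(\lambda(w,1),1)$, and takes the
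loop $(c,f(w))$ to the loop labelled $\lambda(c,f(w))$. For fixed $w$, the map
$c\mapsto\lambda(c,f(w))$ is a homomorphism $JU\to JU'$. Hence
$h_k\phi=\phi'g$, where $g\colon W\to W'$ is induced by
$(c,w)\mapsto(\lambda(c,f(w)),\lambda(w,1))$.

Let $m=i-1$, $I\subset[m]$, $u\in U$, $z\in B^m$ and $w=\prod_{j\in I}z_j$. Then
\[
\lambda(u,f(w))=\prod_Su_S,\qquad\lambda(w,1)=\prod_Tb_T,
\]
where $S$ and $T$ run over the subsets of $I$ with $k-1$ and $k$ elements
respectively, and
\[
u_S=u\wedge f(z_{s_1})\wedge\dots\wedge f(z_{s_{k-1}}),\qquad
b_T=z_{t_1}\wedge f(z_{t_2})\wedge\dots\wedge f(z_{t_k}).
\]
A product in $JU'$ gives a sum of loops in $|JU'|$. So $g\mu_I$ is the sum over
$S$ of the suspensions of the maps $(u,z)\mapsto(u_S,\prod_Tb_T)$. Apply
\eqref{eq:expand} for $F'$ to the word $\prod_Tb_T$. As precomposition with a
suspension is additive, we get
\[
h_k\phi\mu_I=\sum_{S,\T}x'_{|\T|+1}\pi_{S,\T}.
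\]
Here $\T$ runs over all sets of $k$--element subsets of $I$, and $\pi_{S,\T}$ is
the suspension of $(u,z)\mapsto u_S\wedge\bigwedge_{T\in\T}b_T$, which does not
depend on $I$. Inclusion--exclusion, applied to \eqref{eq:expand} and then to
this formula, gives
\[
h_kx_i\pi_{[m]}=\sum_{I\subset[m]}(-1)^{m-|I|}h_k\phi\mu_I
=\sum_{S\cup\bigcup\T=[m]}x'_{|\T|+1}\pi_{S,\T}.
\]

If some index occurs in two of the sets, $\pi_{S,\T}$ factors through the reduced
diagonal $B\to B\wedge B$ in that coordinate. This diagonal is null homotopic.
For $n>1$ the reason is that $B$ is a suspension. For $n=1$ the only obstruction
is the square of a generator of $H^1(B;\Z/p^r)$, which is zero because $p$ is
odd. So only partitions of $[m]$ contribute, and for these $i=k(|\T|+1)$. Since
$\pi_{[m]}$ has a right homotopy inverse, both statements follow.
\end{proof}

Now let $q=p^s$. We recall Toda's fibration \cite{T} in the form given by the
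divided power structure of $H^*(JS^{2n};\Zp)$. A map $JS^{2n}\to JS^{2nq}$ that
is an isomorphism on $H_{2nq}(-;\Zp)$ is an isomorphism in every dimension
divisible by $2nq$, and its fiber is the skeleton $J_{q-1}S^{2n}$. This applies
to $H_q$ and to $(H_p)^s$.

\begin{corollary}\label{cor:h}
Let $(h,H)$ be $(h_q,H_q)$ or $((h_p)^s,(H_p)^s)$. Then
\begin{enumerate}
\item[(a)] $h\partial=\partial H$, and the fiber of $H$ is $J_{q-1}A$;
\item[(b)] $h$ is an isomorphism on $H_j(-;\Zp)$ whenever $2nq\mid j$;
\item[(c)] $hx_i$ is null homotopic whenever $q\nmid i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) has been shown. Part (b) follows from the same property of $H$, because
both maps $\partial$ have index $p^r$ in positive dimensions. Part (c) is
Proposition \ref{prop:vanish}, applied once or repeatedly.
\end{proof}

In particular Theorem \ref{thm:hopf} holds.

\section{The homology of $\Delta_s$}\label{sec:hom}

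Fix $h$ as in Corollary \ref{cor:h}, with fiber $\Delta=\Delta_s$. Primes now
refer to $nq$. The space $\Omega F'$ acts on $\Delta$, making $H_*(\Delta)$ a
right module over $R=H_*(\Omega F')$.

Call a space \emph{elementary} if it is a finite type wedge of spheres and Moore
spaces. Since $P^a\wedge P^b\simeq P^{a+b}\vee P^{a+b-1}$ for $p$ odd \cite{N1},
smash products of elementary spaces are elementary. Thus $W$ and its subwedges
$\bigvee W_i$ are suspensions of elementary spaces. By the James splitting,
$Y\wedge(\Omega\Sigma K)_+$ is elementary if $K$ is connected and elementary and
$Y$ is an elementary suspension.

\begin{proposition}\label{prop:span}
The map $\Omega F'\to\Delta$ is zero in reduced homology, and some map from a
simply connected elementary space to $\Delta$ is onto in homology.
\end{proposition}

\begin{proof}
We choose classes $\xi_i\in H_{2ni}(\Delta,\Omega F')$ projecting to the basis
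$e_i$ of $\rH_*(F)$. If $q\nmid i$, lift $x_i$ to $\Delta$ by Corollary
\ref{cor:h}(c), and take $\xi_i$ in the image of
$H_*(W_i)\to H_*(\Delta)$. If $q\mid i$, write $W_i=\Sigma K$, lift $x_i$ to a
map $(CK,K)\to(\Delta,\Omega F')$, and take $\xi_i$ in its image. By Lemma
\ref{lem:LH}, $H_*(\Delta,\Omega F')$ is the free $R$--module on the $\xi_i$.

The boundary $H_*(\Delta,\Omega F')\to\rH_{*-1}(\Omega F')$ is $R$--linear and
kills $\xi_i$ when $q\nmid i$. When $q\mid i$, the boundary of $\xi_i$ suspends
to $h_*e_i$, and the classes $h_*e_i$ form a basis of $\rH_*(F')$. By Corollary
\ref{cor:loop}(a), the boundary maps $\bigoplus_{q\mid i}\xi_iR$ isomorphically
onto $\rH_*(\Omega F')$. This proves the first statement and shows that
\[
\rH_*(\Delta)=\bigoplus_{q\nmid i}\xi_iR .
\]

Let $W^0=\bigvee_{q\nmid i}W_i$. The map $h\phi\colon W\to F'$ is onto in
homology, and hence so is $\Omega(h\phi)$, by Corollary \ref{cor:loop}(b).
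Therefore the composite
\[
W^0\times\Omega W\lra\Delta\times\Omega F'\lra\Delta
\]
of the lifts and $\Omega(h\phi)$ with the action is onto in homology. On
$*\times\Omega W$ it factors through $\Omega F\to\Omega F'\to\Delta$, which is
null homotopic. So it factors through the elementary space
$W^0\wedge(\Omega W)_+$.
\end{proof}

It follows that the Bocksteins below the $r$th vanish on $H_*(\Delta)$.

\begin{proposition}\label{prop:bock}
The homology of $\rH_*(\Delta)$ with respect to $\beta$ is isomorphic to
$\rH_*(J_{q-1}A)$ as a graded vector space.
\end{proposition}

\begin{proof}
Let $E$ be the fiber of $h\partial=\partial H\colon JA\to F'$. The fiber of $H$
is $J_{q-1}A$, and that of $\partial\colon JA'\to F'$ is $\Omega\Sigma B'$. Also
$E$ is the pullback of $\Delta\to F$ to the fiber $JA$ of $F\to\Sigma B$. So
there are fibrations
\[
J_{q-1}A\to E\to\Omega\Sigma B',\qquad
\Omega F'\to E\to JA,\qquad
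E\to\Delta\to\Sigma B .
\]

In the first, classes pulled back from $JA$ restrict to a basis of the cohomology
of the fiber. By the Leray--Hirsch theorem,
\[
H^*(E;\Zp)\cong H^*(J_{q-1}A;\Zp)\otimes H^*(\Omega\Sigma B';\Zp).
\]
The reduced cohomology of $\Omega\Sigma B'$ is a sum of copies of $\Z/p^r$. So
$\beta$ is defined on $\rH_*(E)$, and its homology is isomorphic to
$\rH_*(J_{q-1}A)$.

Let $\delta\colon\Omega\Sigma B\to E$ be the connecting map of the third
fibration. Its composite with $E\to JA$ is $f\colon JB\to JA$, which is onto in
homology. By Lemma \ref{lem:LH} for the second fibration, the image of $\delta_*$
generates $H_*(E)$ as an $R$--module. The map $E\to\Delta$ is
$\Omega F'$--equivariant and is null homotopic after composition with $\delta$.
Its image in homology is therefore $1\cdot R$, which vanishes in positive
dimensions by Proposition \ref{prop:span}.

The Wang sequence of the third fibration thus reduces to
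\begin{equation}\label{eq:wang}
0\lra\rH_*(\Delta)\lra\rH_*(\Sigma B)\otimes H_*(E)\lra\rH_*(\Sigma E)\lra0 .
\end{equation}
These maps are induced by maps of spaces, so they commute with $\beta$. The
middle term is acyclic because $\rH_*(\Sigma B)$ is. Hence $\rH_*(\Delta)$ and
$\rH_*(E)$ have isomorphic Bockstein homology.
\end{proof}

\section{Decomposition of $\Delta_s$ and $\Omega\Delta_s$}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $F'$ is $(2nq-1)$--connected, the inclusion $F_{(q-1)}\to F$ lifts to
$\Delta$. The inclusion is injective in homology, and $\beta=0$ on $H_*(F)$. So
the lift is injective both in homology and in Bockstein homology. By Proposition
\ref{prop:bock} it is bijective in Bockstein homology, and hence
$H_*(\Delta)/H_*(F_{(q-1)})$ is acyclic. Proposition \ref{prop:span} and Lemma
\ref{lem:select} now give $\Delta\simeq F_{(q-1)}\vee M_s$.

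The fiber of the projection $F_{(q-1)}\vee M_s\to F_{(q-1)}$ is
\[
X_s=M_s\wedge(\Omega F_{(q-1)})_+
\]
(see \cite{G0}). The projection has a section, so
$\Omega\Delta\simeq\Omega F_{(q-1)}\times\Omega X_s$.

It remains to identify $X_s$. For $i<q$ the map $x_i$ compresses into
$F_{(q-1)}$, since $W_i$ has dimension $2ni$. The resulting map
$V=\bigvee_{i<q}W_i\to F_{(q-1)}$ is onto in homology. By Corollary
\ref{cor:loop}(b), so is the map from the elementary space
$M_s\wedge(\Omega V)_+$ to $X_s$. Moreover $\rH_*(X_s)$ is acyclic because
$\rH_*(M_s)$ is. By Lemma \ref{lem:select} with $Y_0=*$, the space $X_s$ is a
wedge of Moore spaces.
\end{proof}

\begin{note}
Put $a=t^{2n}$. The Poincar\'e series of $E$ is
$(1+a+\dots+a^{q-1})/(1-a^q-a^qt^{-1})$. By \eqref{eq:wang}, the reduced series
of $\Delta$ is $(a+\dots+a^{q-1})/(1-a^q-a^qt^{-1})$. A wedge of Moore spaces is
determined by its series, so
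\[
M_s\simeq\bigvee_{0<j<p^s}\Sigma^{2nj}\,\Omega P^{2np^s+1}.
\]
\end{note}

\section{The components of $\ol\partial$}\label{sec:comp}

Write $Y_0=S^{2n-1}$ and $Y_k=S^{2np^k-1}\{p^{r+1}\}$ for $k\ge1$, and let
$\tau_k$ generate $H_{2np^k-1}(Y_k)$. The definition of $\ol\partial_n$ depends
on the following theorem \cite{CMN1,CMN2}; see also \cite{N2} for $p=3$, and the
summary in \cite[Section 3]{G}.

\begin{CMN}
There are a wedge $P_n$ of Moore spaces and a fibration sequence
$\Omega P_n\to\Omega F_n\xrightarrow{c_n}\ol F_n\to P_n\to F_n$ such that:
\begin{enumerate}
\item[(a)] the composite $\Omega P_n\to\Omega F_n\to\Omega P^{2n+1}$ has a left
homotopy inverse;
\item[(b)] there is a map $\Theta\colon\prod_{k\ge0}Y_k\to\Omega F_n$ such that
$c_n\Theta$ is an equivalence and each $\Theta_*\tau_k$ has non-zero homology
suspension.
\end{enumerate}
\end{CMN}

By definition $\ol\partial_n=c_n\circ\Omega\partial$. We identify $\ol F_n$ with
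$\prod Y_k$ by $c_n\Theta$ and write $\rho_n(k)$ for the projections.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By (a) there is a retraction $\Omega F_n\to\Omega P_n$ that factors through
$\Omega P^{2n+1}$, and so kills $\Omega\partial$. Together with $c_n$ it gives an
equivalence $\Omega F_n\simeq\ol F_n\times\Omega P_n$. The inclusion $j$ of the
first factor satisfies $c_nj\simeq1$ and $\Omega\partial\simeq j\ol\partial_n$.

We keep the projections $\psi_k=\rho_n(k)$ for $k=0,1$, and for $k>1$ we put
\[
\psi_k=\rho_m(1)\circ c_m\circ\Omega h_{p^{k-1}}\circ j,\qquad m=np^{k-1}.
\]
Theorem \ref{thm:hopf} gives
$\psi_k\ol\partial_n\simeq\ol\partial_m(1)\circ\Omega H_{p^{k-1}}$. It remains to
show that $\psi=(\psi_k)\colon\ol F_n\to\prod Y_k$ is an equivalence.

Since $\rH_*(\Omega P_n)$ is acyclic and $\beta=0$ on $H_*(\ol F_n)$, the map
$c_n$ identifies the Bockstein homology of $\Omega F_n$ with $H_*(\ol F_n)$. The
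homology suspension is defined on Bockstein homology, because $\beta=0$ on
$H_*(F_n)$. By (b) it is non-zero on $\tau_k$. For $k>1$, Corollary
\ref{cor:h}(b) then shows that $c_m\circ\Omega h_{p^{k-1}}\circ j$ takes $\tau_k$
to a non-zero element of $H_{2mp-1}(\ol F_m)$. As $m>1$, this group is spanned by
the class $\tau_1$ of $\ol F_m$. So the self-map $\psi_k|_{Y_k}$ of $Y_k$ is
non-zero on $\tau_k$.

Now $H^*(Y_k)=\Gamma[a]\otimes\Lambda[b]$, where $b$ is dual to $\tau_k$ and the
$(r+1)$st Bockstein takes $\gamma_i(a)$ to a unit multiple of
$b\gamma_{i-1}(a)$. A self-map that is non-zero on $b$ and $\gamma_{i-1}(a)$ is
therefore non-zero on $b\gamma_{i-1}(a)$ and on $\gamma_i(a)$. By induction,
$\psi_k|_{Y_k}$ is a homology isomorphism.

The primitives of $H_*(\ol F_n)$ have a basis of classes coming from the factors.
Their dimensions are $2np^k-1$ for $k\ge0$, and $2(np^k-1)p^i$ for $k\ge1$,
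$i\ge0$, and these are all distinct. Hence $\psi_*$ is injective on primitives,
and so is injective. By finite type it is bijective, and $\psi$ is an
equivalence.
\end{proof}

\appendix
\section{Three general facts}

The first is the Leray--Hirsch theorem for principal fibrations. Its corollary is
a form of \cite[Proposition A.3]{G}. The last is the device of \cite{CMN1} for
realizing an acyclic Bockstein complex by Moore spaces.

\begin{lemma}\label{lem:LH}
Let $\Omega Y\to Z\to X$ be the principal fibration induced by a map $X\to Y$ of
simply connected spaces. Classes in $H_*(Z,\Omega Y)$ that project to a basis of
$\rH_*(X)$ form a basis of $H_*(Z,\Omega Y)$ as a right
$H_*(\Omega Y)$--module.
\end{lemma}

\begin{proof}
The Serre spectral sequence of the pair is one of $H_*(\Omega Y)$--modules. Its
$E^2$ term $\rH_*(X)\otimes H_*(\Omega Y)$ is free on the given basis, which
consists of permanent cycles. So it collapses, and the lemma follows.
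\end{proof}

\begin{corollary}\label{cor:loop}
Let $Y$ be simply connected.
\begin{enumerate}
\item[(a)] Classes whose homology suspensions form a basis of $\rH_*(Y)$ form a
basis of $\rH_*(\Omega Y)$ as a right $H_*(\Omega Y)$--module.
\item[(b)] If $g\colon\Sigma K\to Y$ is onto in homology, then so is $\Omega g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{lem:LH} for the path fibration. By induction on dimension,
classes as in (a) generate $H_*(\Omega Y)$ as an algebra. In (b) they can be
chosen in the image of $K\to\Omega\Sigma K\to\Omega Y$, and $(\Omega g)_*$ is
multiplicative.
\end{proof}

\begin{lemma}\label{lem:select}
Let $N$, $Y_0$ and $Y$ be simply connected $p$--local spaces of finite type, with
$N$ elementary. Suppose that $N\to Y$ is onto in homology, and that $Y_0\to Y$ is
injective in homology with cokernel acyclic under $\beta$. Then $Y_0\vee M\to Y$
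is an equivalence for some wedge $M$ of Moore summands of $N$.
\end{lemma}

\begin{proof}
The cokernel $C$ is spanned by the top classes of the Moore summands of $N$
together with $\beta$--cycles. Choose Moore summands whose top classes form a
basis of $C/\ker\beta$, and let $M$ be their wedge. Since
$\ker\beta=\operatorname{im}\beta$, these classes and their Bocksteins form a
basis of $C$. So $Y_0\vee M\to Y$ is a mod $p$ homology isomorphism, and hence an
equivalence.
\end{proof}

\end{document}
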